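\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\claw}{\stackrel{\mathcal{D}}{\longrightarrow}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Local Power of the Wilcoxon Change-Point Test]
{An Elementary Approach to the Power of the Wilcoxon Change-Point Test
for Long-Range Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dehling, Rooch and Taqqu on the limit
distribution of the Wilcoxon change-point statistic for long-range dependent
data under local alternatives. The proof uses no empirical process theory. We
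enclose the Wilcoxon kernel between two step kernels and apply one maximal
inequality for partial sums. This shows, with an explicit error bound, that the
Wilcoxon process is a CUSUM process plus a deterministic drift. The argument
covers the null hypothesis and the alternatives at once, and it applies
unchanged to independent data. We recover the asymptotic relative efficiencies
$1$ and $3/\pi$ for long-range dependent and for independent Gaussian noise.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A shift in the level of a time series can be detected by comparing, for every
$k$, the first $k$ observations with the remaining ones. The CUSUM test does
this through the differences $X_j-X_i$. The Wilcoxon change-point test uses only
the indicators $1_{\{X_i\leq X_j\}}$, which protects it against outliers. For
long-range dependent (LRD) data, the null distributions of the two tests were
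found by Horv\'ath and Kokoszka (1997) and by Dehling, Rooch and Taqqu (2013),
respectively. Dehling, Rooch and Taqqu (2017) then determined the limits under
local alternatives, and discovered that for Gaussian LRD data the rank test loses
no efficiency.

Their central result is the limit theorem for the Wilcoxon process. Its proof
starts from the theorem under the null hypothesis and controls the effect of the
shift by means of the two-parameter empirical process limit theorem of Dehling
and Taqqu (1989), an almost sure representation, integration by parts and the
ergodic Glivenko--Cantelli theorem. Later work also passes through the empirical
process; see Tewes (2015) for Kolmogorov--Smirnov and Cram\'er--von Mises tests,
and Betken and Wendler (2022) for general rank tests. Dehling, Rooch and Wendler
(2017) developed a direct method for two-sample $U$-statistics, based on a
bivariate Hermite expansion. They showed that the Wilcoxon kernel violates the
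summability condition of that method, and treated this kernel by the empirical
process as well.

In the present paper, we prove the theorem in full generality without any of
these tools, and without assuming the result under the null hypothesis. The only
weak convergence result that we use for LRD data is \eqref{eq:nclt} below, which
concerns the partial sums of a single Hermite polynomial. The idea is as follows.
Let $d_n=o(n)$ be the order of the partial sums, so that errors of order
$o(n\,d_n)$ in the Wilcoxon sum are negligible. Divide the real line into $K$
cells of equal probability, and round $X_j$ down or up to an endpoint of its
cell. This gives a lower and an upper bound for the Wilcoxon sum, with a bias of
order $n^2/K$. Each bound is a sum of $K$ products of ordinary partial sums, and
by the Cauchy--Schwarz inequality its nonlinear part is of order
$\sqrt{K}\,d_n^2$. Both errors are negligible as soon as
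\[
 n/d_n\ll K\ll (n/d_n)^2 .
\]
At no point do we have to control an empirical distribution function uniformly in
its space variable.

The ingredients are classical. The separation of a linear and a degenerate part
is due to Hoeffding (1948). It was applied to change-point statistics by
Cs\"org\H{o} and Horv\'ath (1988) for independent data and by Dehling, Fried,
Garc\'ia and Wendler (2015) for short-range dependent data; see also Dedecker and
Sauli\`ere (2017). Bracketing on a grid of quantiles is familiar from the proof of
the Glivenko--Cantelli theorem. Variance bounds proportional to the probability of
a cell also underlie the chaining argument of Dehling and Taqqu (1989). Our maximal
inequality is proved by the dyadic method of Rademacher and Menshov; see Serfling
(1970) and M\'oricz (1976). What we add is the observation that, for the Wilcoxon
statistic, bracketing the kernel on a single grid is enough.

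We work with observations
\[
 X_i=\mu_i+\epsilon_i,\qquad \epsilon_i=G(\xi_i),\qquad i\geq 1,
\]
where the $\mu_i$ are constants and $G:\R\to\R$ is measurable. Throughout
Sections 2--4, $(\xi_i)_{i\geq1}$ is a stationary Gaussian process with standard
normal marginals and correlations
\begin{equation}
 \rho(k)=k^{-D}L(k),\qquad k\geq 1,
\label{eq:acf}
\end{equation}
with $0<D<1$ and $L$ slowly varying. For $\tau\in[0,1]$ and real numbers $h_n$,
the alternatives of interest are
\[
 A_{\tau,h_n}(n):\qquad \mu_i=\mu+h_n\,1_{\{i>[n\tau]\}},\qquad 1\leq i\leq n .
\]
The choice $h_n=0$ gives the null hypothesis. The two tests are based on the
suprema over $\lambda\in[0,1]$ of the processes
\begin{align*}
 D_n(\lambda)&=\frac{1}{n\,d_n}\sum_{i=1}^{[n\lambda]}\sum_{j=[n\lambda]+1}^n
 (X_j-X_i),\\
 W_n(\lambda)&=\frac{1}{n\,d_n}\sum_{i=1}^{[n\lambda]}\sum_{j=[n\lambda]+1}^n
 \Big(1_{\{X_i\leq X_j\}}-\frac12\Big),
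\end{align*}
or of their absolute values, where $d_n$ is defined in \eqref{eq:dn}. Among the
pairs $(i,j)$ in these sums, those with $i\leq[n\tau]<j$ are affected by the
shift. Their number is
$N_n(\lambda)=[n(\lambda\wedge\tau)]\,(n-[n(\lambda\vee\tau)])$, and
\begin{equation}
 |N_n(\lambda)-n^2\phi_\tau(\lambda)|\leq n,\qquad\text{where }
 \phi_\tau(\lambda)=(\lambda\wedge\tau)(1-\lambda\vee\tau).
\label{eq:count}
\end{equation}
Convergence in distribution of processes refers to the space $D[0,1]$. An
\emph{index interval} is a possibly empty set of consecutive integers in
$\{1,\ldots,n\}$. Numbered results of Dehling, Rooch and Taqqu (2017) are quoted
from the arXiv version.

\section{The CUSUM Process under Local Alternatives}

We begin with the linear statistic, since the Wilcoxon statistic will be reduced
to it. Recall that the Hermite polynomials $H_q$, $q\geq0$, form an orthogonal
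basis for the standard normal law, and that
\begin{equation}
 E\big(H_p(\xi_i)H_q(\xi_j)\big)=1_{\{p=q\}}\,q!\,\rho(|i-j|)^q,
 \qquad \rho(0)=1.
\label{eq:mehler}
\end{equation}
Fix an integer $m\geq1$ with $mD<1$. By Karamata's theorem (Bingham, Goldie and
Teugels (1987), Section~1.5),
\begin{align}
 d_n^2&:=\Var\Big(\sum_{i=1}^nH_m(\xi_i)\Big)
 \sim\frac{2\,m!}{(1-mD)(2-mD)}\,n^{2-mD}L^m(n),
\label{eq:dn}\\
 \gamma_n&:=\sum_{|t|<n}|\rho(|t|)|^m\sim\frac{2}{1-mD}\,n^{1-mD}L^m(n).
\label{eq:gamma}
\end{align}
In particular, $d_n\to\infty$ and $d_n/n\to0$. The non-central limit theorem of
Dobrushin and Major (1979) and Taqqu (1979) states that
\begin{equation}
 \Big(\frac1{d_n}\sum_{i=1}^{[n\lambda]}H_m(\xi_i)\Big)_{0\leq\lambda\leq1}
 \claw (Z_m(\lambda))_{0\leq\lambda\leq1},
\label{eq:nclt}
\end{equation}
where $Z_m$ is the Hermite process of order $m$ with Hurst parameter $H=1-mD/2$,
normalized by $EZ_m^2(1)=1$. It has continuous paths, and $Z_1$ is the fractional
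Brownian motion $B_H$.

For a measurable function $\psi$ with $E\psi^2(\xi_1)<\infty$, we write
$a_q(\psi)=E(\psi(\xi_1)H_q(\xi_1))$ and
\[
 D_n^\psi(\lambda)=\frac1{n\,d_n}\sum_{i=1}^{[n\lambda]}
 \sum_{j=[n\lambda]+1}^n\big(\psi(\xi_j)-\psi(\xi_i)\big).
\]
The following theorem is a form of the reduction principle of Taqqu (1975). We
include the proof, because it rests on the same lemma as our main result.

\begin{theorem}\label{th:cusum}
Suppose that $a_q(\psi)=0$ for $1\leq q<m$. Then
\[
 \big(D_n^\psi(\lambda)\big)_{0\leq\lambda\leq1}\claw
 \Big(\frac{a_m(\psi)}{m!}\big(\lambda Z_m(1)-Z_m(\lambda)\big)\Big)_{0\leq\lambda\leq1}.
\]
The case $a_m(\psi)=0$ is allowed.
\end{theorem}

\begin{lemma}\label{le:max}
Suppose that $a_q(\psi)=0$ for $0\leq q<m$, and let
$M_n^\psi=\max_I|\sum_{i\in I}\psi(\xi_i)|$, where $I$ runs over all index
intervals. There are constants $C$ and $n_0$, depending only on $\rho$ and $m$,
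such that
\[
 \|M_n^\psi\|_2\leq C\,d_n\,\|\psi(\xi_1)\|_2,\qquad n\geq n_0.
\]
If moreover $a_m(\psi)=0$, then $\|M_n^\psi\|_2=o(d_n)$.
\end{lemma}

\begin{proof}
Put $\sigma=\|\psi(\xi_1)\|_2$. By \eqref{eq:mehler}, we have
$|E(\psi(\xi_i)\psi(\xi_j))|\leq\sigma^2|\rho(|i-j|)|^m$. Thus a sum over $k$
consecutive indices has second moment at most $\sigma^2k\gamma_k$. Let $B_l$ be
the largest of the absolute sums over the dyadic blocks
$\{(p-1)2^l+1,\ldots,p\,2^l\}$ contained in $\{1,\ldots,n\}$. There are at most
$n2^{-l}$ such blocks, and bounding the largest square by the sum of the squares
gives $EB_l^2\leq\sigma^2n\gamma_{2^l}$.

Every index interval is a difference of two sets $\{1,\ldots,k\}$, and each such
set is a disjoint union of dyadic blocks of distinct lengths. Hence
\begin{equation}
 \|M_n^\psi\|_2\leq2\sum_{l:\,2^l\leq n}\|B_l\|_2
 \leq2\sigma\sqrt n\sum_{l:\,2^l\leq n}\sqrt{\gamma_{2^l}}.
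\label{eq:dyadic}
\end{equation}
By \eqref{eq:gamma}, the ratio of consecutive terms in the last sum tends to
$2^{(1-mD)/2}>1$. The sum is therefore bounded by a constant times its last term,
which is at most $\sqrt{\gamma_n}$. As $n\gamma_n=O(d_n^2)$, the first assertion
follows.

If $a_m(\psi)=0$, then \eqref{eq:dyadic} holds with $\gamma_k$ replaced by
$\sum_{|t|<k}|\rho(|t|)|^{m+1}$. This is $o(\gamma_k)$, since $\rho(t)\to0$ and
$\gamma_k\to\infty$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cusum}]
We have
\[
 D_n^\psi(\lambda)=\frac1{d_n}\Big(\frac{[n\lambda]}{n}\sum_{i=1}^n\psi(\xi_i)
 -\sum_{i=1}^{[n\lambda]}\psi(\xi_i)\Big),
\]
so for $\psi=H_m$ the claim follows from \eqref{eq:nclt}. In general, the second
part of Lemma~\ref{le:max} applies to $\chi=\psi-a_0(\psi)-a_m(\psi)H_m/m!$ and
yields
\begin{equation}
 \sup_\lambda\Big|D_n^\psi(\lambda)-\frac{a_m(\psi)}{m!}D_n^{H_m}(\lambda)\Big|
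 \leq\frac{2M_n^\chi}{d_n}\longrightarrow0\quad\text{in }L^2.
\label{eq:reduction}
\end{equation}
This proves the theorem.
\end{proof}

Under $A_{\tau,h_n}(n)$, we have
$D_n(\lambda)=D_n^G(\lambda)+h_nN_n(\lambda)/(n\,d_n)$. In view of
\eqref{eq:count}, we obtain Theorem~2.1 of Dehling, Rooch and Taqqu (2017).

\begin{corollary}\label{cor:cusum}
Let $EG^2(\xi_1)<\infty$ and $a_q(G)=0$ for $1\leq q<m$. If
$n\,h_n/d_n\to c\in\R$, then under $A_{\tau,h_n}(n)$
\[
 (D_n(\lambda))_{0\leq\lambda\leq1}\claw
 \Big(\frac{a_m(G)}{m!}\big(\lambda Z_m(1)-Z_m(\lambda)\big)
 +c\,\phi_\tau(\lambda)\Big)_{0\leq\lambda\leq1}.
\]
\end{corollary}

\section{The Wilcoxon Process under Local Alternatives}

Let $F$ denote the distribution function of $\epsilon_1=G(\xi_1)$, and put
\[
 J_q(x)=E\big(1_{\{\epsilon_1\leq x\}}H_q(\xi_1)\big).
\]
In this section, $m$ is the Hermite rank of the class
$1_{\{\epsilon_1\leq x\}}-F(x)$, $x\in\R$, that is, the smallest $q\geq1$ for which
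$J_q$ does not vanish identically. We also set
\[
 \theta(h)=\int_\R F(x+h)\,dF(x),\qquad
 \omega(h)=\sup_{x\in\R}|F(x+h)-F(x)|.
\]
For continuous $F$, we have $\theta(0)=\frac12$, and $\omega(h)\to0$ as $h\to0$ by
uniform continuity. We can now state the main result, which is Theorem~3.1 of
Dehling, Rooch and Taqqu (2017).

\begin{theorem}\label{th:wil}
Let $F$ be continuous, let $0<D<1/m$ and $\tau\in[0,1]$, and let $(h_n)$ be any
sequence tending to zero. Then, under $A_{\tau,h_n}(n)$, the process
\[
 \Big(W_n(\lambda)-\frac{n}{d_n}\,\phi_\tau(\lambda)
 \int_\R\big(F(x+h_n)-F(x)\big)\,dF(x)\Big)_{0\leq\lambda\leq1}
\]
converges in distribution to
\begin{equation}
 \Big(\frac{\int_\R J_m(x)\,dF(x)}{m!}
 \big(Z_m(\lambda)-\lambda Z_m(1)\big)\Big)_{0\leq\lambda\leq1}.
\label{eq:limit}
\end{equation}
\end{theorem}

\begin{remark}
(i) The theorem requires no moments of $G(\xi_1)$, no density, and no condition on
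the sign or the rate of $h_n$. The integral $\int J_m\,dF$ may vanish.
\\[1mm]
(ii) For $h_n=0$, we get Theorem~1 of Dehling, Rooch and Taqqu (2013) as a special
case.
\\[1mm]
(iii) The proof gives more, namely the bound \eqref{eq:approx} for the distance
between the centered Wilcoxon process and the CUSUM process of the variables
$F(\epsilon_i)$.
\end{remark}

\begin{corollary}\label{cor:wil}
In the setting of Theorem~\ref{th:wil}, suppose that $F$ has a square integrable
density $f$, for instance a bounded one, and that $n\,h_n/d_n\to c\in\R$. Then
$(W_n(\lambda))_{0\leq\lambda\leq1}$ converges in distribution to the sum of the
process \eqref{eq:limit} and the function $c\,\phi_\tau(\lambda)\int_\R f^2(x)\,dx$.
\end{corollary}

Both results will be derived from the next proposition, in which the Gaussian
structure plays no role. For a bounded measurable function $g$, we write
\[
 \|g\|^2=\int_\R g^2\,dF,\qquad
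 S_I(g)=\sum_{i\in I}\Big(g(\epsilon_i)-\int_\R g\,dF\Big),\qquad
 M_n(g)=\max_I|S_I(g)|.
\]
The error made in linearizing the Wilcoxon kernel with shift $h$ is
\[
 R_n(h)=\max_{I,J}\Big|\sum_{i\in I}\sum_{j\in J}
 \Big(1_{\{\epsilon_i\leq\epsilon_j+h\}}-\theta(h)-F(\epsilon_j)+F(\epsilon_i)\Big)\Big|.
\]
All these maxima extend over index intervals.

\begin{proposition}\label{pr:lin}
Let $\epsilon_1,\ldots,\epsilon_n$ be random variables with a common continuous
distribution function $F$. Suppose that, for some $\delta\in(0,1]$,
\begin{equation}
 \|M_n(g)\|_2\leq n\,\delta\,\|g\|\qquad\text{for all bounded measurable }g.
\label{eq:hyp}
\end{equation}
Then $ER_n(h)\leq n^2\delta\,\big(9\,\delta^{1/3}+4\,\omega(h)\big)$ for every
$h\in\R$.
\end{proposition}

\begin{proof}
Let $K\geq1$ be an integer. Choose $-\infty=t_0<t_1<\dots<t_K=\infty$ with
$F(t_a)=a/K$, and put
\[
 u_a(x)=1_{\{x\leq t_a+h\}},\qquad v_a(y)=1_{\{t_{a-1}<y\leq t_a\}}.
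\]
Rounding $y$ to the endpoints of its cell, we obtain
\begin{equation}
 w^-(x,y):=\sum_{a=1}^Ku_{a-1}(x)v_a(y)\;\leq\;1_{\{x\leq y+h\}}\;\leq\;
 \sum_{a=1}^Ku_a(x)v_a(y)=:w^+(x,y).
\label{eq:bracket}
\end{equation}
It thus suffices to linearize $w^-$ and $w^+$. Let $w=\sum_a\tilde u_a(x)v_a(y)$ be
either of these kernels, so that $\tilde u_a=u_{a-1}$ or $\tilde u_a=u_a$, and define
\[
 U(x)=\int_\R w(x,y)\,dF(y),\qquad V(y)=\int_\R w(x,y)\,dF(x),\qquad
 \vartheta=\int_\R U\,dF.
\]
For every $x$, we have
$\int(w^+-w^-)(x,y)\,dF(y)=\frac1K\sum_a(u_a-u_{a-1})(x)=\frac1K$. Hence, by
\eqref{eq:bracket}, $U(x)$ is within $1/K$ of $1-F(x-h)$. Further, $V(y)=F(t+h)$,
where $t$ is an endpoint of the cell containing $y$, and $|F(t)-F(y)|\leq1/K$.
Consequently,
\begin{equation}
 |\vartheta-\theta(h)|\leq\frac1K,\qquad
 |U-(1-F)|\leq\frac1K+\omega(h),\qquad |V-F|\leq\frac1K+\omega(h).
\label{eq:marg}
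\end{equation}

The double sum of each product $\tilde u_a(\epsilon_i)v_a(\epsilon_j)$ factors into
two single sums. Inserting $\sum_{i\in I}g(\epsilon_i)=|I|\int g\,dF+S_I(g)$ in both
factors and multiplying out, we find
\[
 \sum_{i\in I}\sum_{j\in J}w(\epsilon_i,\epsilon_j)
 =|I||J|\,\vartheta+|J|\,S_I(U)+|I|\,S_J(V)+\sum_{a=1}^KS_I(\tilde u_a)\,S_J(v_a).
\]
This is to be compared with
\[
 \sum_{i\in I}\sum_{j\in J}\big(\theta(h)+F(\epsilon_j)-F(\epsilon_i)\big)
 =|I||J|\,\theta(h)+|J|\,S_I(1-F)+|I|\,S_J(F).
\]
For all $I$ and $J$, the two expressions differ by at most
\[
 \Delta(w):=\frac{n^2}{K}+n\,M_n(U-1+F)+n\,M_n(V-F)
 +\sum_{a=1}^KM_n(\tilde u_a)\,M_n(v_a).
\]
Now $\|\tilde u_a\|\leq1$ and $\|v_a\|=K^{-1/2}$. Thus \eqref{eq:hyp},
\eqref{eq:marg} and the Cauchy--Schwarz inequality give
\[
 E\Delta(w)\leq n^2\Big(\frac1K+2\delta\Big(\frac1K+\omega(h)\Big)
 +\delta^2\sqrt K\Big).
\]
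By \eqref{eq:bracket}, we have $R_n(h)\leq\Delta(w^-)+\Delta(w^+)$. The proposition
follows on taking an integer $K$ between $\delta^{-4/3}$ and $2\delta^{-4/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wil}]
For $1\leq q<m$, the finite signed measure
$B\mapsto E(1_B(\epsilon_1)H_q(\xi_1))$ has distribution function $J_q\equiv0$, and
hence is zero. Therefore $a_q(g\circ G)=0$ for these $q$ and all bounded
measurable $g$. Lemma~\ref{le:max}, applied to $\psi=g\circ G-\int g\,dF$, shows
that \eqref{eq:hyp} holds with $\delta=\delta_n=C\,d_n/n$ for all large $n$. Note
that $\delta_n\to0$.

The pairs $(i,j)$ with $i\leq[n\lambda]<j$ fall into two products of index
intervals. The first consists of the $N_n(\lambda)$ pairs with $i\leq[n\tau]<j$,
and there $1_{\{X_i\leq X_j\}}=1_{\{\epsilon_i\leq\epsilon_j+h_n\}}$. The second is
given by $i\leq[n\lambda]<j\leq[n\tau]$ if $\lambda\leq\tau$, and by
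$[n\tau]<i\leq[n\lambda]<j$ if $\lambda>\tau$, and there
$1_{\{X_i\leq X_j\}}=1_{\{\epsilon_i\leq\epsilon_j\}}$. Since $\theta(0)=\frac12$,
we get for all $\lambda$
\[
 \Big|W_n(\lambda)-\frac{N_n(\lambda)}{n\,d_n}\Big(\theta(h_n)-\frac12\Big)
 -D_n^{F\circ G}(\lambda)\Big|\leq\frac{R_n(h_n)+R_n(0)}{n\,d_n}.
\]
By Proposition~\ref{pr:lin} and \eqref{eq:count}, it follows that
\begin{multline}
 E\sup_{0\leq\lambda\leq1}\Big|W_n(\lambda)
 -\frac n{d_n}\,\phi_\tau(\lambda)\Big(\theta(h_n)-\frac12\Big)
 -D_n^{F\circ G}(\lambda)\Big|\\
 \leq C\big(18\,\delta_n^{1/3}+4\,\omega(h_n)\big)+\frac1{d_n}\longrightarrow0.
\label{eq:approx}
\end{multline}
Here $\theta(h_n)-\frac12$ is the integral in the centering term of the theorem.
It remains to apply Theorem~\ref{th:cusum} to $\psi=F\circ G$. As $F$ is continuous
and $EH_m(\xi_1)=0$, Fubini's theorem gives
\begin{equation}
 a_m(F\circ G)=\int_\R E\big(1_{\{\epsilon_1>x\}}H_m(\xi_1)\big)\,dF(x)
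 =-\int_\R J_m(x)\,dF(x),
\label{eq:coeff}
\end{equation}
so the limit is \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wil}]
We have $\theta(h)-\frac12=\int_0^h\int_\R f(x+s)f(x)\,dx\,ds$. The inner integral
is continuous in $s$, because translation is continuous in $L^2(\R)$. Hence
$\frac n{d_n}(\theta(h_n)-\frac12)\to c\int_\R f^2(x)\,dx$.
\end{proof}

\begin{remark}
Dehling, Rooch and Taqqu (2017) print the range of $D$ in their Theorem~3.1 as
$0\leq D<1/m$, although their model and their requirement $H<1$ exclude $D=0$. The
endpoint can be included if $\rho(k)\to0$. In that case
$Z_m(\lambda)=\lambda Z_m(1)$, and \eqref{eq:limit} is the zero process. The proofs
of Lemma~\ref{le:max}, \eqref{eq:reduction} and \eqref{eq:approx} need no change,
so we only have to check that $\max_k|T_k-\frac knT_n|=o_P(d_n)$, where
$T_k=\sum_{i\leq k}H_m(\xi_i)$. For $k=[n\lambda]$ with $\lambda$ fixed,
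\[
 E\Big(T_k-\frac knT_n\Big)^2
 =d_k^2+\frac{k^2}{n^2}d_n^2-\frac kn\big(d_k^2+d_n^2-d_{n-k}^2\big)=o(d_n^2),
\]
since $d_{[n\lambda]}/d_n\to\lambda$. We use this for $\lambda=0,1/p,\ldots,1$. By
Lemma~\ref{le:max}, the largest oscillation between neighboring grid points has
$L^2$-norm at most
\[
 C\sqrt p\,d_{\lceil n/p\rceil}+\frac{\lceil n/p\rceil}{n}\,d_n
 \sim\Big(\frac{C}{\sqrt p}+\frac1p\Big)d_n,
\]
and we let $p\to\infty$. Without the condition $\rho(k)\to0$, the statement can
fail: if $\xi_i\equiv\xi_1$, $G(x)=x$ and $h_n=0$, then
$W_n(\lambda)\to\lambda(1-\lambda)/2$.
\end{remark}

\section{ARE of the Two Tests for LRD Data}

We now let $m=1$ and assume that $EG^2(\xi_1)<\infty$, that $F$ has a square
integrable density $f$, and that the constants
\[
 a=|a_1(G)|,\qquad b=\Big|\int_\R J_1(x)\,dF(x)\Big|
\]
are positive. Since $B_H$ is symmetric, both $D_n(\cdot)/a$ and $W_n(\cdot)/b$
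converge under the null hypothesis to $B_H(\lambda)-\lambda B_H(1)$. The two
standardized tests thus use the same critical values.

Fix $0<\tau<1$. Let the same shift $h\to0$ be tested by the CUSUM test with $n_C$
observations and by the Wilcoxon test with $n_W$ observations, where
$n_C,n_W\to\infty$ and
\[
 \frac{n_C\,h}{d_{n_C}}\to c\neq0,\qquad \frac{n_C}{n_W}\to e\in(0,\infty).
\]
The asymptotic relative efficiency (ARE) of the Wilcoxon test with respect to the
CUSUM test is the value of $e$ for which the two standardized processes have the
same limit distribution, so that the tests have the same asymptotic power. This is
the sense in which it is computed in Theorem~4.2 of Dehling, Rooch and Taqqu
(2017).

\begin{theorem}\label{th:are}
Under the above assumptions, exactly one value of $e$ has this property, namely
\[
 ARE=\Big(\frac ab\int_\R f^2(x)\,dx\Big)^{2/D}.
\]
\end{theorem}

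\begin{proof}
The sequence $d_n/n$ is regularly varying with index $-D/2$, and thus
$n_Wh/d_{n_W}\to c\,e^{-D/2}$. By Corollaries~\ref{cor:cusum} and~\ref{cor:wil},
both limits are of the form $B_H(\lambda)-\lambda B_H(1)+t\,\phi_\tau(\lambda)$,
with
\[
 t=\frac ca\qquad\text{and}\qquad t=\frac{c\,e^{-D/2}}{b}\int_\R f^2(x)\,dx,
\]
respectively. Such a process has mean $t\,\phi_\tau$, so the two laws agree if and
only if the two values of $t$ do.
\end{proof}

\begin{example}
Let $G(x)=x$, so that $F=\Phi$, $f=\varphi$ and $a=1$. By \eqref{eq:coeff} and
integration by parts,
\[
 b=E\big(\xi_1\Phi(\xi_1)\big)=\int_\R\varphi^2(x)\,dx=\frac1{2\sqrt\pi},
\]
and hence $ARE=1$. If $n\,h_n/d_n\to c\in\R$, then \eqref{eq:approx} and
\eqref{eq:reduction} even show that
\[
 \sup_{0\leq\lambda\leq1}\big|2\sqrt\pi\,W_n(\lambda)-D_n(\lambda)\big|
 \longrightarrow0\quad\text{in probability}.
\]
Thus, for Gaussian LRD data, the two standardized statistics are asymptotically
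the same function of the sample.
\end{example}

\section{ARE of the Two Tests for IID Data}

Independent noise requires no separate argument. In this section, we define
$D_n(\lambda)$ and $W_n(\lambda)$ with $d_n=\sqrt n$, and we denote a standard
Brownian bridge by $B^0$. The following theorem contains Theorems~5.2 and~5.3 of
Dehling, Rooch and Taqqu (2017), which deal with normal observations.

\begin{theorem}
Let $(\epsilon_i)_{i\geq1}$ be i.i.d.\ with finite variance $\sigma^2$ and a square
integrable density $f$. If $\sqrt n\,h_n\to c\in\R$, then under $A_{\tau,h_n}(n)$
\[
 D_n(\cdot)\claw\sigma B^0+c\,\phi_\tau,\qquad
 W_n(\cdot)\claw\frac1{\sqrt{12}}\,B^0+c\,\phi_\tau\int_\R f^2(x)\,dx.
\]
The ARE equals $12\,\sigma^2\big(\int_\R f^2(x)\,dx\big)^2$, which is $3/\pi$ for
normal noise.
\end{theorem}

\begin{proof}
The first limit follows from Donsker's theorem and \eqref{eq:count}. By Doob's
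inequality, $\|M_n(g)\|_2\leq4\sqrt n\,\|g\|$, so \eqref{eq:hyp} holds with
$\delta=4/\sqrt n$ for $n\geq16$. Hence \eqref{eq:approx} holds with $C=4$, where
$D_n^{F\circ G}$ now stands for the CUSUM process of the i.i.d.\ uniform variables
$F(\epsilon_i)$. This process converges to $B^0/\sqrt{12}$, again by Donsker's
theorem. The centering term converges as in the proof of Corollary~\ref{cor:wil},
which gives the second limit.

Finally, we standardize by $\sigma$ and $1/\sqrt{12}$ and argue as in the proof of
Theorem~\ref{th:are}. The drifts agree if and only if
$1/\sigma=e^{-1/2}\sqrt{12}\int_\R f^2(x)\,dx$. For normal noise,
$\int_\R f^2(x)\,dx=1/(2\sigma\sqrt\pi)$, so that $e=3/\pi$.
\end{proof}

\end{document}
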